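\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Effective $N$-body interactions of harmonically trapped bosons through fifth order\\ in terms of the three-body scattering hypervolume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We expand the ground-state energy of $N$ bosons with finite-range interactions in an isotropic harmonic trap through order $l^{-5}$, where $l$ is the oscillator length. To this order, three free-space quantities fix the effective three- and higher-body interactions: the scattering length $a$, the effective range volume $V$, and the three-body scattering hypervolume $D$. At order $l^{-4}$ we determine the three-body term, which previously had to be extracted from trapped energies. At order $l^{-5}$ we evaluate every three-body coefficient and, for all $N$, every term that involves $V$, $D$, or a logarithm. Three pure numbers remain for $N\geq4$; they are reduced to finite integrals. The results agree with independently published coefficients and with a closed-form weak-coupling limit.
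\end{abstract}

\maketitle

\section{Introduction}
\label{sec_intro}

The energy of a few bosons in a tight trap is not a sum of pair energies, because virtual excitations of the trap generate effective three- and higher-body interactions. These have been resolved in optical lattices~\cite{will10,honda24}. For an isotropic harmonic trap with oscillator length $l$, they were calculated at order $l^{-2}$ in Refs.~\cite{jonsell02,johnson09} and at order $l^{-3}$ in Ref.~\cite{johnson12}. Yin, Blume, Johnson, and Tiesinga~\cite{yin14} reached order $l^{-4}$, which to our knowledge is the highest order treated so far. They found that the three-body coefficient at this order diverges logarithmically. Its renormalized value was left as an input, to be taken from a measurement or a simulation of the trapped system.

Can this term be predicted from free-space scattering instead? For the uniform gas and the periodic box it can. The logarithm goes back to Wu~\cite{wu59}, and its renormalization to Braaten and Nieto~\cite{braaten99}. Tan~\cite{tan08} defined the three-body scattering hypervolume $D$ and expressed the three-boson energy in a box through the terms $a^5$ and $aD$; see also Refs.~\cite{beane07,detmold08}. Values of $D$ are now available for model potentials~\cite{tan08,zhu17,mestrom19} and from coupled-channel calculations~\cite{kersbergen26a,kersbergen26b}. We are not aware of a corresponding relation for the harmonic trap.

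This paper obtains three results. ($i$) The three-body interaction at order $l^{-4}$ is expressed through $a$, $V$, and $D$, including the logarithm and the constant that accompanies it. The $N$-boson energy at this order then has no adjustable parameter. ($ii$) The expansion is carried to order $l^{-5}$ for all $N$, and no further three-body parameter is needed. All three-body coefficients are evaluated. ($iii$) The four-body interaction becomes non-universal at order $l^{-5}$, meaning that two-body data no longer determine it. We give its dependence on $D$, $V$, and $\ln l$.

Section~\ref{sec_2} defines the system and states the energy. Section~\ref{sec_3} reduces the problem to an equation for a pair amplitude, and Sec.~\ref{sec_4} matches this amplitude to free-space three-body scattering. Sections~\ref{sec_5} and \ref{sec_6} evaluate the coefficients and test them. Section~\ref{sec_7} concludes.

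\section{Hamiltonian and energy expansion}
\label{sec_2}

The Hamiltonian for $N$ identical bosons of mass $M$ is
\begin{equation}
H=\sum_i\Big(-\frac{\hbar^2}{2M}\nabla_i^2+\frac12M\omega^2r_i^2\Big)+\sum_{i<j}v_2(ij)+\sum_{i<j<k}v_3(ijk),
\end{equation}
and $l=\sqrt{\hbar/(M\omega)}$. The interactions are translationally and rotationally invariant and have a finite range $r_0$; $v_3$ may vanish. The $s$-wave phase shift defines $a$ and $V=r_{\rm eff}a^2/2$ through $-\tan\delta_0(k)/k=a+Vk^2+\mathcal O(k^4)$. The definition of $D$ is recalled in Eq.~(\ref{eq_tan}).

We let $l\to\infty$ at fixed $N$ and fixed interactions, with $a$, $V$, and $D$ finite. ``Ground state'' means the gas-like state whose energy tends to $3N\hbar\omega/2$. The method is a matched asymptotic expansion, as used for the box in Ref.~\cite{tan08}.

As in Ref.~\cite{yin14}, the effective $p$-body interactions $U_p$ are defined by
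\begin{equation}
\frac{E_N}{\hbar\omega}=\frac32N+\sum_{p=2}^N\binom Np U_p .
\label{eq_E}
\end{equation}
The two-body problem~\cite{busch98} fixes $U_2$, so we concentrate on $p\geq3$. We show that $D$ and $\ln l$ enter only through the combination
\begin{equation}
\D=\frac{D-192\pi w\,a^4\ln(l/|a|)}{3\sqrt3\,\pi^3\,l^4},\qquad w=\frac{4\pi}3-\sqrt3 ,
\label{eq_calD}
\end{equation}
and that
\begin{equation}
U_p=\sum_{i+3j+4k\leq5}d_p^{(i,j,k)}\Big(\frac al\Big)^i\Big(\frac V{l^3}\Big)^j\D^k\qquad(p\geq3).
\label{eq_U}
\end{equation}
The remainder is of order $l^{-6}$, up to logarithms. Table~\ref{tab_1} lists the coefficients. They involve the function
\begin{equation}
h(z)=\frac1{\sqrt{1-z}}-1+\ln\frac2{1+\sqrt{1-z}} .
\label{eq_h}
\end{equation}
In particular,
\begin{align}
U_3={}&-0.85576\,\frac{a^2}{l^2}+2.79208\,\frac{a^3}{l^3}
+\Big[\D+3.849\,\frac{a^4}{l^4}-3.15819\,\frac{aV}{l^4}\Big]\nonumber\\
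&+\Big[1.46900\,\frac al\,\D-27.93\,\frac{a^5}{l^5}+7.6829\,\frac{a^2V}{l^5}\Big].
\label{eq_U3}
\end{align}

\begin{table}[t]
\caption{Coefficients $d_p^{(i,j,k)}$ of Eq.~(\ref{eq_U}); those not listed vanish. Entries with a reference were known before. The $(5,0,0)$ coefficients for $p=4,5,6$ are fixed by Eqs.~(\ref{eq_ek}) and (\ref{eq_dp}), but their numerical values are not calculated here.}
\label{tab_1}
\begin{tabular}{ccclr}
\hline\hline
$p$ & $(i,j,k)$ & order & expression or origin & value\\
\hline
3 & $(2,0,0)$ & $l^{-2}$ & $-(12/\pi)h(1/4)$, Ref.~\cite{johnson09} & $-0.855758$\\
  & $(3,0,0)$ & $l^{-3}$ & Ref.~\cite{johnson12}; Sec.~\ref{sec_5} & $2.79208$\\
  & $(4,0,0)$ & $l^{-4}$ & Sec.~\ref{sec_5} & $3.849$\\
  & $(1,1,0)$ & $l^{-4}$ & Eq.~(\ref{eq_d110}) & $-3.15819$\\
  & $(0,0,1)$ & $l^{-4}$ & Eq.~(\ref{eq_Dterms}) & $1$\\
  & $(5,0,0)$ & $l^{-5}$ & Sec.~\ref{sec_5} & $-27.93$\\
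  & $(2,1,0)$ & $l^{-5}$ & Eq.~(\ref{eq_d3210}) & $7.6829$\\
  & $(1,0,1)$ & $l^{-5}$ & $6\sqrt{2/\pi}\,(1-\ln2)$ & $1.46900$\\
\hline
4 & $(3,0,0)$ & $l^{-3}$ & Ref.~\cite{johnson12} & $2.433175$\\
  & $(4,0,0)$ & $l^{-4}$ & Ref.~\cite{yin14} & $-20.0(2)$\\
  & $(2,1,0)$ & $l^{-5}$ & Eq.~(\ref{eq_d4210}) & $16.38573$\\
  & $(1,0,1)$ & $l^{-5}$ & $-24\sqrt{2/\pi}\,h(1/3)$ & $-6.14656$\\
\hline
5 & $(4,0,0)$ & $l^{-4}$ & Ref.~\cite{yin14} & $-11.12(2)$\\
\hline
$4,5,6$ & $(5,0,0)$ & $l^{-5}$ & Eqs.~(\ref{eq_ek}) and (\ref{eq_dp}) & not evaluated\\
\hline\hline
\end{tabular}
\end{table}

\section{The pair amplitude}
\label{sec_3}

We set $\hbar=M=\omega=1$ and use the Jacobi vectors $\vec x_{ij}=(\vec r_i-\vec r_j)/\sqrt2$ and $\vec y_k=\sqrt{2/3}\,[\vec r_k-(\vec r_1+\vec r_2)/2]$, $k\geq3$. We abbreviate
\begin{equation}
\epsilon=E_N-\tfrac32N,\quad \lambda=\sqrt{2/\pi}\,a,\quad \nu=\sqrt{2/\pi}\,V,\quad P=\binom N2,\quad m=N-2 .
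\end{equation}
Write the wave function as $\Psi_0u$, where $\Psi_0$ is the non-interacting ground state. Let $\av{\cdot}$ be the average with weight $\Psi_0^2$, and normalize $\av u=1$.

Outside the range of the forces, $u$ solves the non-interacting equation. Its continuation to short distances is generated by sources at the pair coincidences,
\begin{equation}
(L-\epsilon)u=-\sum_{i<j}\Delta(\vec x_{ij})\,\sigma_{ij},\qquad
L=\sum_i\big(-\tfrac12\nabla_i^2+\vec r_i\cdot\nabla_i\big),\qquad \Delta(\vec x)=\pi^{3/2}\delta(\vec x).
\label{eq_source}
\end{equation}
This is the representation of Skorniakov and Ter-Martirosian~\cite{stm57}, which has been used for trapped atoms, for example, in Ref.~\cite{kestner07}. The pair amplitude $\sigma=\sigma_{12}$ depends on all coordinates except $\vec x_{12}$. The other $\sigma_{ij}$ follow by permutation. Averaging Eq.~(\ref{eq_source}) gives
\begin{equation}
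\epsilon=P\av\sigma .
\label{eq_eps}
\end{equation}

For $x_{12}\to0$ one has $u=B-\sqrt\pi\,\sigma/(2x_{12})+\mathcal O(x_{12})$, with
\begin{equation}
B=1-\K\sigma,\qquad
\K\sigma=\Big[\int_0^\infty\!dt\,e^{\epsilon t}\big(e^{-tL}-\Pi\big)\sum_{i<j}\Delta(\vec x_{ij})\sigma_{ij}\Big]_{\rm reg}.
\label{eq_K}
\end{equation}
Here $\Pi$ projects on the constant function, and ``reg'' is the constant term as $x_{12}\to0$. The operator $\K$ is symmetric on smooth functions, and $e^{-tL}$ is the Gaussian Mehler kernel. The two-body boundary condition with an energy-dependent scattering length~\cite{blume02,bolda02} reads
\begin{equation}
\sigma=(\lambda+\nu\hat E)B,\qquad \hat E=\tfrac32+\epsilon-L ,
\label{eq_bc}
\end{equation}
where $\hat E$ is the collision energy of the pair. Equation~(\ref{eq_bc}) holds pointwise, away from any further coincidence.

We have omitted the $k^4$ term of the phase shift, $d$-wave scattering, and the action of the trap within the range of $v_2$. Their couplings have dimension (length)$^5$. At order $l^{-5}$ they therefore act in first order only and can change only $U_2$. A four-body contact coupling has dimension (length)$^7$ and does not contribute.

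We need the following oscillator functions. Let $\ell_n(x)=L_n^{1/2}(x^2)$ be the Laguerre polynomials, so that $L\ell_n=2n\ell_n$, and define
\begin{equation}
G_p(x)=\sum_{n\geq0}p^n\ell_n(x)=\frac{e^{-px^2/(1-p)}}{(1-p)^{3/2}},\qquad
N_n=\av{\ell_n^2}=\frac{\Gamma(n+3/2)}{n!\,\Gamma(3/2)} .
\end{equation}
Then $e^{-tL}\Delta=G_\xi$ with $\xi=e^{-2t}$. Two normalized Jacobi vectors with correlation coefficient $\varrho$ satisfy
\begin{equation}
\av{\ell_n(x)\ell_{n'}(x')}=\delta_{nn'}N_n\varrho^{2n}.
\label{eq_mehler}
\end{equation}
A constant source on one pair produces
\begin{equation}
\chi(x)=\sum_{n\geq1}\frac{\ell_n(x)}{2n-\epsilon}=\frac{\sqrt\pi}{2x}+t_\epsilon+\mathcal O(x),\qquad
t_\epsilon=\frac1\epsilon-\frac{\sqrt\pi\,\Gamma(-\epsilon/2)}{\Gamma(-1/2-\epsilon/2)},
\end{equation}
with $t_0=\ln2-1$. Gaussian integration gives
\begin{equation}
\av{\chi(\sqrt{1-z}\,x)}=h_\epsilon(z)\equiv\sum_{n\geq1}\frac{N_nz^n}{2n-\epsilon},
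\label{eq_heps}
\end{equation}
and $h_0$ is the function $h$ of Eq.~(\ref{eq_h}).

The whole calculation involves only the first two iterates of $\K$,
\begin{equation}
\phi=\K1=t_\epsilon+\sum_{k\geq3}2\chi\big(\tfrac{\sqrt3}2y_k\big)+\sum_{3\leq k<k'}\chi(x_{kk'}),\qquad f=\K\phi ,
\label{eq_phi}
\end{equation}
and the averages
\begin{equation}
A_1=\av\phi=t_\epsilon+2m\,h_\epsilon(\tfrac14),\qquad A_2=\av{\phi^2},\qquad A_3=\av{\phi f},\qquad A_4=\av{f^2}.
\label{eq_A}
\end{equation}
An average that diverges at $y_k=0$ is understood as a \emph{finite part}. That is, we integrate over $y_k>\delta$ and keep the constant term as $\delta\to0$, discarding $\ln\delta$ and terms with negative powers of $\delta$.

\section{Matching to the three-body scattering hypervolume}
\label{sec_4}

Equation~(\ref{eq_bc}) does not determine $\sigma$ at a triple coincidence, $y\equiv y_3=0$. This section supplies the missing condition and solves for the energy at $\nu=0$.

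We first find how $\K$ acts near $y=0$. Let $\rho^2=x^2+y^2$, $\vartheta=\arctan(x/y)$, and $s=j+1$. In free space the source $\Delta(\vec x)y^j$ generates
\begin{equation}
\frac{\sqrt\pi}2\,\frac{\rho^s\sin[s(\pi/2-\vartheta)]}{xy\,\sin(\pi s/2)} .
\end{equation}
We take the regular part at $\vartheta=0$ and add the two other pairs, for which $\vartheta=\pi/3$. This gives
\begin{equation}
\K y^j=\kappa(j+1)\,y^{j-1}+\cdots,\qquad
\kappa(s)=\frac{\sqrt\pi}2\,\frac{(8/\sqrt3)\sin(\pi s/6)-s\cos(\pi s/2)}{\sin(\pi s/2)} .
\label{eq_kappa}
\end{equation}
The numerator is Efimov's function~\cite{efimov70}. The omitted terms come from the trap, the energy, and the other atoms. They are smaller by a factor $y^2$ or regular at $y=0$, with logarithms where the two kinds of terms coincide. We need
\begin{equation}
\kappa_1\equiv\kappa(1)=2\sqrt{\frac\pi3},\qquad \kappa_0\equiv\kappa(0)=\frac w{\sqrt{3\pi}},\qquad
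\kappa'(0)=0,\qquad c\equiv\frac{\kappa'(1)}{\kappa(1)}=\frac{7\sqrt3\,\pi}{24}.
\end{equation}
Since $\kappa$ is even, iteration yields
\begin{equation}
\phi=\frac{\kappa_1}y+\zeta+\cdots,\qquad
f=\frac{\kappa_1\kappa_0}{y^2}+\frac{\kappa_1\zeta}y+\cdots,\qquad
\K f=\frac{\kappa_1^2\kappa_0}{y^3}+\frac{\kappa_1\kappa_0\zeta}{y^2}+\cdots .
\label{eq_short}
\end{equation}
The coefficient $\zeta$ depends on the center of mass of the triple and on the other atoms. By Eqs.~(\ref{eq_heps}) and (\ref{eq_phi}), its average at $\epsilon=0$ is
\begin{equation}
\bar\zeta=3t_0+3(N-3)\,h(\tfrac13).
\label{eq_zeta}
\end{equation}
The $y^{-3}$ term makes the average of $\K f$ diverge as $-r\ln\delta$ for each $k$, with
\begin{equation}
r=\frac4{\sqrt\pi}\kappa_1^2\kappa_0=\frac{16w}{3\sqrt3}.
\end{equation}
This is the divergence encountered in Ref.~\cite{yin14}.

Other singularities are integrable at our order. Where two disjoint pairs are close, the wave function factorizes and $\sigma$ grows only as $1/x_{kk'}$. Where four atoms meet, $\sigma$ has scaling degree $-4$ at worst, in six dimensions.

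We now use the following result of Tan [Eqs.~(3) and (40b) of Ref.~\cite{tan08}]. Let $\phi^{(3)}$ be the free-space three-boson wave function at zero energy, normalized to one at infinity. Apart from terms that vanish outside the range of the forces, its Fourier transform is $(2\pi)^6\delta(\vec q_1)\delta(\vec q_2)-2\sum_iT(\vec q_i)/\sum_iq_i^2$, where
\begin{equation}
T(\vec q\,)=4\pi a(2\pi)^3\delta(\vec q\,)-\frac{32\pi^2a^2}{q^2}+\frac{16\pi^2wa^3}{q}+64\pi wa^4\ln(q|a|)+\frac D3+\mathcal O(q\ln q).
\label{eq_tan}
\end{equation}
This expansion defines $D$.

Up to normalization, $T$ is the Fourier transform of the free-space pair amplitude with respect to $\vec R=\sqrt{3/2}\,\vec y$. Its first four terms reproduce the leading singularities in Eq.~(\ref{eq_short}). The next terms, $q\ln q$ and $q$, are transforms of the finite parts of $y^{-4}\ln y$ and $y^{-4}$, and contain no $\delta$ function. To interpret the logarithm, we use
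\begin{equation}
\int_{R>R_c}\frac{d^3R}{R^3}\,e^{-i\vec q\cdot\vec R}=-4\pi[\ln(qR_c)+\gamma-1]+\mathcal O(q^2R_c^2),
\end{equation}
where $\gamma$ is Euler's constant. The term $\ln(q|a|)$ thus corresponds to cutting off $y^{-3}$ at $y_c=\sqrt{2/3}\,e^{1-\gamma}|a|$. The term $D/3$ is a contact source, with $\delta(\vec r_1-\vec r_2)\delta(\vec R)=\Delta(\vec x)\Delta(\vec y)/(3\sqrt3\pi^3)$.

In the trap, $u$ reduces to $Z\phi^{(3)}$ when three atoms are much closer to each other than $l$. From $B=1-\lambda\phi+\cdots$ we read off $Z=1-\lambda\zeta+\cdots$. Bose symmetry excludes terms linear in the relative coordinates of the triple. Corrections due to the energy, the trap, and gradients of $Z$ therefore carry a relative factor $l^{-2}$. The contact source is itself of order $l^{-4}$, so they change it only at order $l^{-6}$. Through order $l^{-5}$, $\sigma$ is consequently the finite part of Eq.~(\ref{eq_bc}) plus
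\begin{equation}
\frac g3\sum_{k\geq3}(1-\lambda\zeta_k)\,\Delta(\vec y_k),\qquad g=\frac D{3\sqrt3\,\pi^3}+3r\lambda^4\ln y_c ,
\label{eq_contact}
\end{equation}
where $\zeta_k$ belongs to the triple $(1,2,k)$. Because $D$ is the entire constant in Eq.~(\ref{eq_tan}), this rule also holds for $\nu\neq0$.

For $\nu=0$, we iterate Eqs.~(\ref{eq_K}), (\ref{eq_bc}), and (\ref{eq_contact}) and insert the result in Eq.~(\ref{eq_eps}):
\begin{equation}
\frac\epsilon P=\lambda-\lambda^2A_1+\lambda^3A_2-\lambda^4\av{\K f}+\lambda^5\av{\K^2f}+\frac{mg}3(1-2\lambda\bar\zeta).
\label{eq_iter}
\end{equation}
One $\bar\zeta$ comes from $Z$. The other comes from $\av{\K\Delta}=\av{\phi\Delta}$, whose finite part is the regular value of $\phi$ at $y=0$.

It remains to relate $\av{\K f}$ and $\av{\K^2f}$ to $A_3$ and $A_4$. The finite part does not respect the symmetry of $\K$, so this step produces a constant. Let $F_1=\sum_jF_{1,j}\,y^j$ and $F_2=\sum_jF_{2,j}\,y^j$ near $y=0$, and multiply $F_1$ there by $y^\eta$. For large ${\rm Re}\,\eta$ the symmetry of $\K$ applies. The finite part follows by continuing to $\eta=0$ and dropping the pole $4/(\sqrt\pi\,\eta)$ of $\av{y^{\eta-3}}$.

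By Eq.~(\ref{eq_kappa}), $\K(y^\eta F_1)$ contains $\kappa(j+1+\eta)$ where $y^\eta\K F_1$ contains $\kappa(j+1)$. The difference is of order $\eta$ and survives only when it multiplies the pole. For the functions needed here, the omitted terms in Eq.~(\ref{eq_kappa}) do not produce such a product. Hence
\begin{equation}
\av{F_1\K F_2}-\av{F_2\K F_1}=\frac{4m}{\sqrt\pi}\sum_{j+j'=-2}\kappa'(j+1)\av{F_{1,j}F_{2,j'}} .
\label{eq_anomaly}
\end{equation}
We apply this to $(F_1,F_2)=(1,f)$, $(1,\K f)$, and $(\phi,f)$. With Eq.~(\ref{eq_short}) and $\kappa'(0)=0$,
\begin{equation}
\av{\K f}=A_3+mrc,\qquad \av{\K^2f}=\av{\phi\K f}+m\bar\zeta rc=A_4+2m\bar\zeta rc .
\end{equation}
Since $3r\lambda^4=192\pi wa^4/(3\sqrt3\pi^3)$, Eq.~(\ref{eq_iter}) becomes
\begin{equation}
\frac\epsilon P=\lambda-\lambda^2A_1+\lambda^3A_2-\lambda^4A_3+\lambda^5A_4+\frac m3(1-2\lambda\bar\zeta)\big(\D-3r\theta\lambda^4\big),
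\label{eq_master}
\end{equation}
with
\begin{equation}
\theta=\frac{7\sqrt3\,\pi}{24}-1+\gamma+\frac12\ln\frac32=1.367023 .
\end{equation}
The combination $16(c-1)=14\pi/\sqrt3-16$ also appears in the momentum-space calculation of Ref.~\cite{tan08}, Eq.~(35), which checks our value of $c$.

Equation~(\ref{eq_master}) holds for every $N$. Its non-universal part is
\begin{equation}
\epsilon_{\D}=\binom N3\,\D\,\Big\{1+6\lambda\big[1-\ln2-(N-3)h(\tfrac13)\big]\Big\}.
\label{eq_Dterms}
\end{equation}
With $(N-3)\binom N3=4\binom N4$, this gives the three coefficients with $k=1$ in Table~\ref{tab_1}.

For the rest, write $A_k=\sum_jA_{kj}\epsilon^j$ and $\epsilon-\epsilon_{\D}=\sum_ke_k\lambda^k$. Solving Eq.~(\ref{eq_master}) order by order gives
\begin{align}
e_1&=P,\qquad e_2=-PA_{10},\qquad e_3=P(A_{20}-e_1A_{11}),\nonumber\\
e_4&=P\big(-A_{30}-mr\theta+e_1A_{21}-e_2A_{11}-e_1^2A_{12}\big),\nonumber\\
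e_5&=P\big(A_{40}+2m\bar\zeta r\theta-e_1A_{31}+e_2A_{21}+e_1^2A_{22}-e_3A_{11}-2e_1e_2A_{12}-e_1^3A_{13}\big).
\label{eq_ek}
\end{align}
All terms are finite pure numbers. Inverting Eq.~(\ref{eq_E}), we obtain
\begin{equation}
d_p^{(k,0,0)}=\Big(\frac2\pi\Big)^{k/2}\sum_{N=2}^p(-1)^{p-N}\binom pN e_k(N).
\label{eq_dp}
\end{equation}
These coefficients vanish for $p>k+1$, since $k$ pair interactions cannot link more than $k+1$ atoms.

\section{The universal three-body coefficients}
\label{sec_5}

We now evaluate Eq.~(\ref{eq_ek}) for $N=3$, where $\phi$ and $f$ depend on a single variable $y$. The identity $G_\xi(\sqrt3y/2)=(1-\xi/4)^{-3/2}G_p(y)$ with $\xi=4p/(3+p)$ gives
\begin{equation}
\phi=A_1+\sum_{n\geq1}b_n\ell_n,\qquad
b_n=\int_0^1dp\;p^{n-1}\sqrt{1+\frac p3}\,\Big(\frac{3+p}{4p}\Big)^{\epsilon/2}.
\label{eq_b}
\end{equation}
Integration by parts shows that $(n+\frac32)b_{n+1}+3(n-\frac\epsilon2)b_n=8/\sqrt3$. This recurrence is stable toward small $n$, and it also yields the expansion of $b_n$ in powers of $1/n$. With $A_2=A_1^2+\sum_{n\geq1}N_nb_n^2$ we find
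\begin{align}
A_1&=0.141221+1.068567\,\epsilon+0.339752\,\epsilon^2+0.151894\,\epsilon^3+\cdots,\nonumber\\
A_2&=4.26796+2.17768\,\epsilon+2.30019\,\epsilon^2+\cdots .
\label{eq_A12}
\end{align}

To obtain $f$, we use $e^{-tL}\Delta(\vec x)G_p(y)=G_\xi(x)G_{\xi p}(y)$. At $x=0$ the Jacobi vectors of the other two pairs have lengths $\sqrt3y/2$ and $y/2$. A Gaussian integral then gives
\begin{gather}
\av{G_p\K G_{p'}}=\frac12\int_0^1\frac{d\xi}{\xi^{1+\epsilon/2}}\big(Q_0^{-3/2}+2Q^{-3/2}-3\big),\nonumber\\
Q_0=(1-\xi)(1-\xi pp'),\qquad Q=Q_0+\tfrac34\xi(1-p)(1-p').
\label{eq_kernel}
\end{gather}
Taking the regular part in Eq.~(\ref{eq_K}) removes the power divergence of the $Q_0$ term at $\xi=1$. This direct term is diagonal in $n$, with eigenvalues $\tau_n=-\sqrt\pi\,\Gamma(n-\frac\epsilon2)/\Gamma(n-\frac12-\frac\epsilon2)$ for $n\geq1$. At $\epsilon=0$ the exchange term is elementary:
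\begin{equation}
\int_0^1\frac{d\xi}\xi\big(Q^{-3/2}-1\big)=\frac{2(1+S)^2}{S\Lambda}-2+\ln\frac4\Lambda\equiv\sum_{n\geq0}X_n(p')\,p^n,
\label{eq_X}
\end{equation}
where $S=\frac12\sqrt{3(1-p)(1-p')}$ and $\Lambda=(1+S)^2-pp'$. The coefficients of $f=\sum_nf_n\ell_n$ at $\epsilon=0$ are therefore $f_0=A_{20}$ and
\begin{equation}
f_n=(A_{10}+\tau_n)b_n+\frac1{N_n}\int_0^1\frac{dp}p\sqrt{1+\frac p3}\,\big[X_n(p)-X_n(0)\big],\qquad n\geq1 .
\label{eq_fn}
\end{equation}

\begin{table}[t]
\caption{Leading terms of the three-body sums at $\epsilon=0$. The $f_n$ follow from Eq.~(\ref{eq_fn}) by six-point Gauss quadrature in $\sqrt{1-p}$.}
\label{tab_2}
\begin{tabular}{cccccc}
\hline\hline
$n$ & $b_n$ & $\partial_\epsilon b_n$ & $f_n$ & $\tilde f_n$ & $C_n$\\
\hline
1 & 1.079201 & 0.448074 & 2.28060 & 0.51295 & 0.43675\\
2 & 0.552479 & 0.109832 & 1.60165 & 0.13229 & 1.85692\\
3 & 0.372551 & 0.048493 & 1.34637 & 0.05992 & 3.04040\\
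4 & 0.281299 & 0.027197 & 1.19420 & 0.03412 & 3.80606\\
\hline\hline
\end{tabular}
\end{table}

The large-$n$ behavior of $f_n$ is set by the singular terms of $f$ at $y=0$. From $L\chi=-1$ at $x>0$ we have, with $\zeta=3t_0$,
\begin{equation}
\phi=\kappa_1\Big(\frac1y-\frac{3y}4-\frac{3y^3}{32}-\frac{9y^5}{640}\Big)+\zeta+\frac{y^2}2+\frac{3y^4}{40}+\cdots .
\label{eq_phiseries}
\end{equation}
The trap does not affect the hyperangular problem~\cite{jonsell02,werner06}. Equation~(\ref{eq_kappa}) therefore extends to $\K\sigma=\kappa(\hat s)(\sigma/y)$, up to regular terms. The hyperradial equation gives $\hat s^2y^j=(j+2)^2y^j-2jy^{j+2}$, so $\hat s^2$ is triangular on powers of $y$. The poles of $\kappa$ at $s=2$ and $s=6$ produce logarithms, and the singular part of $f$ is
\begin{equation}
\kappa_1\Big[\frac{\kappa_0}{y^2}+\frac\zeta y-\frac3{2\sqrt\pi}\Big(1+\frac{3y^4}{160}\Big)\ln y-\Big(1+\frac{3\zeta}4\Big)y-\Big(\frac9{80}+\frac{3\zeta}{32}\Big)y^3+\cdots\Big].
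\end{equation}
The $n$th Laguerre coefficient of $y^{-j}$ is $\Gamma(n+\frac j2)\Gamma(\frac{3-j}2)/[\Gamma(\frac j2)\Gamma(n+\frac32)]$. It follows that
\begin{equation}
f_n=\frac1{N_n}\Big(\frac{4w}3+\frac{\sqrt3}{2n}\Big)+\zeta b_n+\tilde f_n,\qquad
\tilde f_n=\frac1{\sqrt3\,n^2}\Big(1-\frac{27}{80n}\Big)+\frac{9\sqrt3}{128N_nn^3}+\mathcal O(n^{-4}).
\label{eq_fasym}
\end{equation}
The values in Table~\ref{tab_2} were obtained without this expansion. They leave remainders of $0.067$, $0.075$, and $0.079$ times $n^{-4}$ for $n=2,3,4$, which checks both calculations. For $n>4$ we use Eq.~(\ref{eq_fasym}) with a remainder of about $0.08\,n^{-4}$.

To convert Laguerre sums to finite parts, it suffices to treat the two divergent products, $y^{-1}y^{-2}$ and $y^{-2}y^{-2}$. Their finite parts are $-2\gamma/\sqrt\pi$ and $-4$. Their Laguerre sums over $n\leq n_c$ have constant terms $2(\gamma+2\ln2)/\sqrt\pi$ and $-4$ as $n_c\to\infty$. Denoting such a constant term by $\sum'$, we obtain
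\begin{align}
A_{30}+r(\gamma+\ln2)&=A_{10}A_{20}+{\sum_{n\geq1}}'N_nb_nf_n=1.0393,\nonumber\\
A_{40}+2\zeta r(\gamma+\ln2)&=A_{20}^2+{\sum_{n\geq1}}'N_nf_n^2=11.575 .
\label{eq_A34}
\end{align}
We also evaluated the first line without the $f_n$, by integrating Eq.~(\ref{eq_X}) over both $p$ and $p'$. The two results differ by less than $10^{-4}$.

The last ingredient is the convergent derivative
\begin{align}
A_{31}={}&2\Big(A_{11}A_{20}+\sum_{n\geq1}N_nf_n\partial_\epsilon b_n\Big)
+\Big(A_{10}^2A_{11}+2A_{10}\sum_{n\geq1}N_nb_n\partial_\epsilon b_n\Big)
+\sum_{n\geq1}N_nb_n^2\,\partial_\epsilon\tau_n+\sum_{n\geq1}\frac{C_n}{2n^2}\nonumber\\
={}&13.870+0.286+1.725+1.300=17.181 .
\label{eq_A31}
\end{align}
Here $C_n$ is the finite sum over $j,j'\geq1$ of $b_jb_{j'}$ times the coefficient of $\xi^np^jp'^{j'}$ in $Q^{-3/2}$. We evaluate it directly for $n\leq6$. For larger $n$ we use the singular terms of its generating function, which follow from Eq.~(\ref{eq_phiseries}) by Gaussian integration:
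\begin{equation}
\sum_nC_n\xi^n\simeq\frac{32\pi}{9\sqrt3\,(1-\xi)}-\frac{6.5389}{(1-\xi)^{1/2}}+14.364\,(1-\xi)^{1/2}-10.22\,(1-\xi)^{3/2}+\cdots .
\end{equation}

Equation~(\ref{eq_ek}) now gives $(e_3,e_4,e_5)=(3.18678,\,6.472,\,-84.54)$ for $N=3$. For $N=2$ one has $A_k=t_\epsilon^k$ and $(e_3,e_4,e_5)=(-0.769996,\,-1.008592,\,0.613131)$. By Eq.~(\ref{eq_dp}),
\begin{equation}
d_3^{(3,0,0)}=2.79208,\qquad d_3^{(4,0,0)}=3.849,\qquad d_3^{(5,0,0)}=-27.93 .
\end{equation}
The first value agrees with $2.7921(1)$ from Ref.~\cite{johnson12}. From the comparisons above, we estimate the errors of the sums and quadratures to be below one unit in the last digit shown.

\section{The effective range contributions}
\label{sec_6}

Through order $l^{-5}$ only terms linear in $\nu$ are needed. Equation~(\ref{eq_bc}) gives $\delta\sigma=\nu\hat EB-\lambda\K\delta\sigma$, where $B=1-\lambda\phi+\lambda^2f$. The right-hand side of Eq.~(\ref{eq_anomaly}) vanishes for the products that occur. Including the $\epsilon$ dependence of Eq.~(\ref{eq_master}), the energy shift is
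\begin{equation}
\delta\epsilon=P\nu\,\av{B\hat EB}\,\big(1-P\lambda^2A_{11}\big).
\label{eq_dE}
\end{equation}

The operator $L$ in $\hat E$ acts pointwise, because Eq.~(\ref{eq_contact}) already contains the whole contact source. Acting on distributions, $L$ would generate an extra $(4/\sqrt3)\Delta(\vec y)$ from $\kappa_1/y$, and an extra $\Delta(\vec x)$ from $\sqrt\pi/(2x)$. We subtract these terms from $\av{L\phi}$, $\av{Lf}$, and $\av{\phi L\phi}$. The first two vanish for the distributional $L$, so
\begin{equation}
\av{BLB}=\lambda\Big[\frac{4m}{\sqrt3}+\binom m2\Big]+\lambda^2\Big[Y-\frac{8m}{\sqrt3}\bar\zeta-2\binom m2\zeta'\Big].
\end{equation}
Here $\zeta'=2t_0+4h(\frac12)+4(m-2)h(\frac14)$ is the average regular value of $\phi$ at $x_{34}=0$, and $Y$ is $\av{\phi L\phi}$ for the distributional $L$.

We calculate $Y$ from Eqs.~(\ref{eq_mehler}), (\ref{eq_phi}), and (\ref{eq_b}). The squared correlation coefficients of $(y_3,y_4)$, $(y_3,x_{34})$, and $(x_{34},x_{35})$ are $1/9$, $1/3$, and $1/4$. Using $\sum_{n\geq1}N_nb_np^n=2h(\frac{1+3p}4)-2h(\frac14)$, we find
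\begin{equation}
Y=mY_3+\binom m2\big[2Y_4+t_0+8h(\tfrac12)-8h(\tfrac14)\big]+6\binom m3h(\tfrac14),
\end{equation}
where $Y_4=\sum_{n\geq1}2nN_nb_n^2\,9^{-n}=0.419250$ and
\begin{equation}
Y_3={\sum_{n\geq1}}'2nN_nb_n^2
=\int_0^1\!dp\,\frac{6\sqrt{1+p/3}}{1+3p}\Big[\frac{(4/3)^{3/2}}{(1-p)^{3/2}}-1\Big]
=4-\frac{16}{\sqrt3}+\frac{16\sqrt2}3\ln\frac{\sqrt3+\sqrt2}{1+\sqrt2}.
\end{equation}
The power divergence of the integral at $p=1$ is dropped. With $\av{B^2}=1-2\lambda A_1+3\lambda^2A_2$, Eq.~(\ref{eq_dE}) becomes
\begin{equation}
\frac{\delta\epsilon}{P\nu}=\frac32+\lambda\Big[P-3A_{10}-\frac{4m}{\sqrt3}-\binom m2\Big]
+\lambda^2\Big[\frac{9e_3}{2P}-3PA_{10}-Y+\frac{8m}{\sqrt3}\bar\zeta+2\binom m2\zeta'\Big].
\end{equation}
We separate the $p$-body parts using $P=1+2m+\binom m2$ and $P\binom m{p-2}=\binom p2\binom Np$. The four-body term at order $\lambda$ and the five-body term at order $\lambda^2$ cancel, as they must. The remaining terms with $p\geq3$ are
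\begin{align}
d_3^{(1,1,0)}&=\frac6\pi\Big[2-6h(\tfrac14)-\frac4{\sqrt3}\Big],\label{eq_d110}\\
d_3^{(2,1,0)}&=\frac92d_3^{(3,0,0)}+3\Big(\frac2\pi\Big)^{3/2}\big[(8\sqrt3-6)t_0-18h(\tfrac14)-Y_3\big],\label{eq_d3210}\\
d_4^{(2,1,0)}&=\frac92d_4^{(3,0,0)}+6\Big(\frac2\pi\Big)^{3/2}\big[16\sqrt3\,h(\tfrac13)-28h(\tfrac14)-2Y_4\big].\label{eq_d4210}
\end{align}
This completes the derivation of Eq.~(\ref{eq_U}). We test the $V$- and $D$-dependent terms in two ways.

The first test uses the potential $v_2\propto\exp[-r^2/(2r_0^2)]$ to second order in its strength. In terms of the Born scattering length, $v_2=\lambda p^{3/2}G_p(x)$ with $p=1/(1+r_0^2)$. Ordinary perturbation theory and Eq.~(\ref{eq_mehler}) give, for any $r_0$,
\begin{equation}
U_3=-6\lambda^2p^3h(p^2/4)=-6\lambda^2h(\tfrac14)+\lambda^2r_0^2\Big[18h(\tfrac14)-6+\frac{16}{\sqrt3}\Big]+\mathcal O(r_0^4).
\label{eq_born}
\end{equation}
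For weak potentials Zhu and Tan~\cite{zhu17} found $D=8\pi^2\int_0^\infty r^2v_2\,dr\int_0^\infty r^4v_2\,dr$. Here this equals $24\pi^2a^2r_0^2$, while $V=-ar_0^2$. With these values, $\D+d_3^{(1,1,0)}aV$ equals the $r_0^2$ term of Eq.~(\ref{eq_born}) exactly.

The second test uses the coefficients $c_p$ of Ref.~\cite{yin14}, whose two-body vertex is $4\pi[a+V(k^2+k'^2)/2]$. Two successive collisions with this vertex contribute $-32\pi^2(a+Vq^2/2)(a-Vq^2/4)/q^2$ to $T$. The constant term shows that the vertex by itself adds $-24\pi^2aV$ to $D$. An effective-range offset of this kind between $D$ and the field-theoretic coupling was already discussed in Ref.~\cite{tan08}. Our results therefore imply
\begin{equation}
c_3^{(1,1,0)}=d_3^{(1,1,0)}-\frac8{\sqrt3\,\pi}=-4.62840,\qquad
c_4^{(2,1,0)}=d_4^{(2,1,0)}-\frac8{\sqrt3\,\pi}\,d_4^{(1,0,1)}=25.42247 .
\end{equation}
Both agree with Ref.~\cite{yin14} in all digits shown. The second number is the only fifth-order coefficient calculated there. Reproducing it requires the non-universal four-body coefficient $d_4^{(1,0,1)}$.

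\section{Conclusion}
\label{sec_7}

We have expressed the effective three- and higher-body interactions of harmonically trapped bosons through order $l^{-5}$ in terms of $a$, $V$, and $D$. Given the free-space scattering data, the energy is now known numerically through order $l^{-4}$ for every $N$, and $U_3$ through order $l^{-5}$. For example, hard spheres have $V=a^3/3$ and $D=1761.543\,a^4$~\cite{tan08}. With $\alpha=a/l$, Eq.~(\ref{eq_U3}) predicts
\begin{equation}
U_3=-0.85576\,\alpha^2+2.79208\,\alpha^3+(13.730+9.1977\ln\alpha)\,\alpha^4+(-9.31+13.511\ln\alpha)\,\alpha^5 .
\end{equation}

Equation~(\ref{eq_U3}) can also be read in reverse. The trapped energies $E_2$ and $E_3$ determine $D$ with an error of order $l^{-2}$, up to logarithms, so $D$ can be obtained from a bound-state calculation. If deep dimers make $D$ complex~\cite{zhu17}, the imaginary part of Eq.~(\ref{eq_Dterms}) gives the three-body decay rate of the trapped state, including its first correction in $a/l$.

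Two limitations remain. The $(a/l)^5$ coefficients of $U_4$, $U_5$, and $U_6$ are given by Eqs.~(\ref{eq_A}), (\ref{eq_ek}), and (\ref{eq_dp}), but we have not evaluated the integrals. We have also assumed finite-range forces and a purely harmonic trap. A precise comparison with lattice experiments must add the effects of van der Waals tails and anharmonicity.

\begin{thebibliography}{99}
\bibitem{will10} S. Will, T. Best, U. Schneider, L. Hackerm\"uller, D.-S. L\"uhmann, and I. Bloch, Nature \textbf{465}, 197 (2010).
\bibitem{honda24} K. Honda, Y. Takasu, Y. Haruna, Y. Nishida, and Y. Takahashi, arXiv:2402.16254.
\bibitem{jonsell02} S. Jonsell, H. Heiselberg, and C. J. Pethick, Phys. Rev. Lett. \textbf{89}, 250401 (2002).
\bibitem{johnson09} P. R. Johnson, E. Tiesinga, J. V. Porto, and C. J. Williams, New J. Phys. \textbf{11}, 093022 (2009).
\bibitem{johnson12} P. R. Johnson, D. Blume, X. Y. Yin, W. F. Flynn, and E. Tiesinga, New J. Phys. \textbf{14}, 053037 (2012).
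\bibitem{yin14} X. Y. Yin, D. Blume, P. R. Johnson, and E. Tiesinga, Phys. Rev. A \textbf{90}, 043631 (2014); arXiv:1408.2565.
\bibitem{wu59} T. T. Wu, Phys. Rev. \textbf{115}, 1390 (1959).
\bibitem{braaten99} E. Braaten and A. Nieto, Eur. Phys. J. B \textbf{11}, 143 (1999).
\bibitem{tan08} S. Tan, Phys. Rev. A \textbf{78}, 013636 (2008); equation numbers refer to arXiv:0709.2530.
\bibitem{beane07} S. R. Beane, W. Detmold, and M. J. Savage, Phys. Rev. D \textbf{76}, 074507 (2007).
\bibitem{detmold08} W. Detmold and M. J. Savage, Phys. Rev. D \textbf{77}, 057502 (2008).
\bibitem{zhu17} S. Zhu and S. Tan, arXiv:1710.04147.
\bibitem{mestrom19} P. M. A. Mestrom, V. E. Colussi, T. Secker, and S. J. J. M. F. Kokkelmans, Phys. Rev. A \textbf{100}, 050702(R) (2019).
\bibitem{kersbergen26a} P. J. P. Kersbergen, J. van de Kraats, D. J. M. Ahmed-Braun, and S. J. J. M. F. Kokkelmans, Phys. Rev. A \textbf{114}, 033324 (2026); arXiv:2604.15815.
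\bibitem{kersbergen26b} P. J. P. Kersbergen, D. J. M. Ahmed-Braun, S. J. Morris, C. Eigen, and S. J. J. M. F. Kokkelmans, arXiv:2612.35820.
\bibitem{busch98} T. Busch, B.-G. Englert, K. Rz\c{a}\.zewski, and M. Wilkens, Found. Phys. \textbf{28}, 549 (1998).
\bibitem{stm57} G. V. Skorniakov and K. A. Ter-Martirosian, Sov. Phys. JETP \textbf{4}, 648 (1957).
\bibitem{kestner07} J. P. Kestner and L.-M. Duan, Phys. Rev. A \textbf{76}, 033611 (2007).
\bibitem{blume02} D. Blume and C. H. Greene, Phys. Rev. A \textbf{65}, 043613 (2002).
\bibitem{bolda02} E. L. Bolda, E. Tiesinga, and P. S. Julienne, Phys. Rev. A \textbf{66}, 013403 (2002).
\bibitem{efimov70} V. Efimov, Phys. Lett. B \textbf{33}, 563 (1970); Sov. J. Nucl. Phys. \textbf{12}, 589 (1971).
\bibitem{werner06} F. Werner and Y. Castin, Phys. Rev. Lett. \textbf{97}, 150401 (2006).
\end{thebibliography}

\end{document}
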